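\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\zz}{{\zeta\bar\zeta}}
\numberwithin{equation}{section}

\begin{document}
\title[Supercritical conical Ricci flow]{Ricci flow on surfaces with conical singularities: the supercritical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the normalized Ricci flow on a compact conical surface whose Euler number $\chi$ exceeds two. On every such surface, a nonempty open set of initial metrics flows to the teardrop soliton of cone angle $2\pi(\chi-1)$, whether or not the conformal class contains a metric of constant curvature. For a generic initial distribution of area and all sufficiently large cone angles, we prove that the flow has this limit, and we locate the point where the area concentrates.
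\end{abstract}
\keywords{Ricci flow, conical singularity, Ricci soliton}
\maketitle

\section{Introduction}

Let $S$ be a compact Riemann surface and let $\beta=\sum\beta_ip_i$ with $\beta_i>-1$. The class $(S,\beta)$ consists of the conformal metrics which near $p_i$ are positive continuous multiples of $\abs z^{2\beta_i}\abs{dz}^2$. The cone angle at $p_i$ is $2\pi(1+\beta_i)$, and the Euler number is $\chi=\chi(S)+\sum\beta_i$. If $\chi>0$, we fix the area to be $2\pi\chi$. The normalized Ricci flow is then
\begin{equation}\label{eqn:nrf}
\partial_tg=2(1-K)g,
\end{equation}
where $K$ is the Gauss curvature.

On a smooth surface the flow converges to constant curvature, by Hamilton \cite{Ham} and Chow \cite{Chow}. The flow which keeps the cone angles fixed was introduced by Yin \cite{Y1,Y2}, and he proved in \cite{Y3} that it exists for all time, for arbitrary angles. In \cite{Y2} he asked about its limit when $\chi>0$. The expected answer was a constant curvature metric if $(S,\beta)$ contains one, and a soliton otherwise. For angles less than $2\pi$, the question was answered by Mazzeo, Rubinstein and Sesum \cite{MRS} and by Phong, Song, Sturm and Wang \cite{PSSW1,PSSW2}.

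Those results concern $\chi<2$. This paper is about the \emph{supercritical} case $\chi>2$, in which some angle exceeds $2\pi$. At such a point the gradient of a harmonic function can be unbounded, and the proofs of the Harnack and entropy estimates of Hamilton and Perelman break down. The only published description we know of a nonstationary limit in this range is for rotationally symmetric solutions; see Hsu \cite{Hsu} for the equivalent logarithmic diffusion equation in the plane.

We call a metric of area $2\pi\chi$ \emph{admissible} if it satisfies the regularity assumption of \cite{Y3}, recalled in Section \ref{sec:pot}. Let $\mathcal T_\chi$ be the \emph{teardrop}, the gradient shrinking soliton of area $2\pi\chi$ on the sphere with one cone point of angle $2\pi(\chi-1)$ (see \cite{Ham,Ramos}). We say that $g(t)$ \emph{collapses to the teardrop at} $q\in S\setminus\{p_i\}$ if, as $t\to\infty$, the area measures converge to $2\pi\chi\,\delta_q$ and $(S,g(t))$ converges to $\mathcal T_\chi$ in the Gromov--Hausdorff sense, and in the smooth Cheeger--Gromov sense away from the cone point of $\mathcal T_\chi$. Thus all the handles and cone points of $S$ merge into a single cone point.

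\begin{thm}\label{thm:open}
Let $(S,\beta)$ be any conical surface with $\chi>2$, and let $W\subset S$ be open and nonempty. There is a nonempty set of admissible metrics, open in the uniform topology of the conformal factor, whose flows collapse to the teardrop at a point of $W$.
\end{thm}

Bartolucci, De Marchis and Malchiodi \cite{BDM} proved that $(S,\beta)$ contains a constant curvature metric if $S$ has positive genus, all $\beta_i>0$, and $\chi$ is not of the form $2n+2\sum_{i\in I}(1+\beta_i)$ with $n$ a nonnegative integer. So the expected answer fails on each of these surfaces with $\chi>2$, for example on a torus with one cone point of angle $8\pi$.

The metrics in Theorem \ref{thm:open} are concentrated from the start. Our main result assumes neither concentration nor symmetry. Fix a smooth conformal metric $g_S$ on $S$. For an admissible $g_0$, write $dA_{g_0}=2\pi\chi f\,dA_{g_S}$, and define $V$, up to a constant, by
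\begin{equation}\label{eqn:V}
\frac1{4\pi}\triangle_{g_S}V=f-\frac{\sum\beta_i\delta_{p_i}}{\sum\beta_i}.
\end{equation}

\begin{thm}\label{thm:main}
For every $\Lambda\ge1$ there is $\chi_0=\chi_0(S,g_S,\Lambda)$ with the following property. Let all $\beta_i>0$, let $\chi\ge\chi_0$, and let $g_0$ be admissible. Assume that for some $q\in S$,

(1) $f\le\Lambda$ and $K_{g_0}\ge-\Lambda$ on $S$, the ball of radius $1/\Lambda$ about $q$ contains no cone point, and $f$ has $C^{1/2}$ norm at most $\Lambda$ on this ball;

(2) $V\ge V(q)+\Lambda^{-1}\operatorname{dist}(\cdot,q)^2$ on $S$.

\noindent Then the flow from $g_0$ collapses to the teardrop at a point $q'$. Moreover, $\operatorname{dist}(q,q')\to0$ as $\chi\to\infty$ with $\Lambda$ fixed.
\end{thm}

Here distances and norms refer to $g_S$. Condition (1) is a regularity bound. Condition (2) says that the minimum of $V$ is unique and nondegenerate, which is a generic property.

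\begin{cor}\label{cor:generic}
Fix $S$ and $\beta\neq0$ with all $\beta_i>0$. There is an open and dense set of smooth positive probability densities $f_*$ on $S$ for which the following holds. Let $g_N$ be admissible metrics in $(S,N\beta)$ with curvature uniformly bounded below, whose densities $f_N$ are uniformly bounded and converge to $f_*$ in $C^1_{loc}(S\setminus\{p_i\})$ as $N\to\infty$. Then for all large $N$ the flow from $g_N$ collapses to the teardrop. Such metrics $g_N$ exist for every $f_*$.
\end{cor}

The proofs rest on the following observations.

(1) Modulo translations and dilations of the plane, the teardrop is linearly stable for every $\chi>2$ (Lemma \ref{lem:spectrum}). This gives Theorem \ref{thm:open} in Section \ref{sec:teardrop}.

(2) For large $\chi$, the flow resembles the contraction of a bubble in a Hele-Shaw cell. Berman and Lu \cite{BL} obtained the Hele-Shaw flow as a limit of twisted Ricci flows on bounded time intervals. In the Hele-Shaw problem, a bubble shrinks to a nondegenerate minimum of its potential through approximate ellipses; see Entov and Etingof \cite{EE}. Section \ref{sec:large} contains the estimates of this kind that we need.

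(3) The Hele-Shaw limit does not determine the behavior as $t\to\infty$, because it preserves the eccentricity of the ellipses. For fixed $\chi$ the eccentricity drifts slowly, and it might degenerate. In Section \ref{sec:sym} we use three successive maximum principles to show that, for a family of symmetric solutions in the plane, the ellipses become round.

(4) A flow as in Theorem \ref{thm:main} is asymptotic to a member of this family. We select the member by a degree argument in Section \ref{sec:conv}, in the spirit of the shooting method for blow-up in semilinear heat equations \cite{BK,MZ}.

\begin{rem}
The threshold $\chi_0$ depends on $\Lambda$. We do not prove that the basin of the teardrop is dense for a fixed $\beta$, and we make no claim when the minimum of $V$ is degenerate or not unique.
\end{rem}

\section{The potential and maximum principle}\label{sec:pot}

\subsection{The equation for the potential}
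Let $\tilde g$ be a metric in $(S,\beta)$ which is smooth off the cone points and is the standard flat cone near them. Let $\mathcal W^{2,\alpha}$ be the space of functions with finite Dirichlet energy and finite $C^{2,\alpha}$ norm, where near $p_i$ the norm is taken after rescaling dyadic annuli to unit size. A metric $e^{2u_0}\tilde g$ of area $2\pi\chi$ is admissible if $u_0,\tilde\triangle u_0\in\mathcal W^{2,\alpha}$ for some $\alpha\in(0,1)$. This holds if it is smooth off the cone points and flat near them.

By \cite{Y3}, the solution $e^{2u}\tilde g$ of \eqref{eqn:nrf} then exists for all $t\geq0$. On bounded time intervals, $K$ is bounded and $u$ is bounded in the corresponding parabolic $C^{2,\alpha}$ norm. The maximum principle holds for bounded solutions of $\partial_t\psi\le a\tilde\triangle\psi+b\psi$ on $S\setminus\{p_i\}$ with $a\geq0$ and $b$ bounded. To see this, add to $\psi$ a small multiple of a function equal to $\log\abs z$ near each $p_i$.

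Put $\eps=1/\chi$ and $dd^c=\frac i{2\pi}\partial\bar\partial$. Choose a coordinate disc $D=\{\abs z<3\}$ away from the cone points, and a smooth area form $m$ on $S$ equal to $dd^c\abs z^2$ on $D$. The signed measure
\[
\kappa=\eps\Big(-dd^c\log m+\sum\beta_i\delta_{p_i}\Big)
\]
has total mass one and vanishes on $D$. We use the time variable $\tau=e^{-2t}$, which \emph{decreases} from $1$ to $0$. A dot stands for $-\partial_\tau$. Set
\[
\omega(\tau)=\frac{\tau}{2\pi\chi}dA_{g(t)}=v\,m,\qquad w=\log v .
\]
Then $\omega(\tau)$ has mass $\tau$, $\tau\partial_\tau w=K$, and $\eps\,dd^cw=\kappa-\partial_\tau\omega$. Hence there is a potential $U$, unique up to one constant, with
\begin{equation}\label{eqn:U}
dd^cU=\omega-\tau\kappa,\qquad\dot U=\eps w .
\end{equation}
In $D$ we have $\dot U=\eps\log U_{z\bar z}$. By the maximum principle, the uniform distance between the potentials of two flows in the same class does not increase with $t$.

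Suppose $K_{g_0}\ge-\Lambda$. Since $\partial_tK=\triangle K+2K(K-1)$, we have $K\ge-\Lambda\tau$. For any $g_0$ we also have $K\ge-\tau/(1-\tau)$. So $\partial_\tau w$ is bounded below, and $U$ is semiconcave in $\tau$. In particular, for $\tau\le\tau'<\tau''$,
\begin{equation}\label{eqn:mono}
w(\tau)\le w(\tau')+\Lambda,\qquad
\eps w(\tau)\le\frac{U(\tau')-U(\tau'')}{\tau''-\tau'}+\eps\Lambda .
\end{equation}
If $\tau''\le1/2$, we may take $\Lambda=1$ here, whatever $g_0$ is.

\subsection{Frames}
A \emph{frame} consists of a center $z_0$ with $\abs{z_0}\le1$, a small length $\ell$, a mass $\mu$, and a constant $b$. In a frame we use the coordinate $\zeta=(z-z_0)/\ell$, and we replace $U$, $v$, $\omega$ by
\[
\mu^{-1}\big(U(\mu\tau)-b\big)-\eps\tau\log(\ell^2/\mu),\qquad
\ell^2\mu^{-1}v(\mu\tau),\qquad\mu^{-1}\omega(\mu\tau),
\]
keeping the same letters. Both \eqref{eqn:U} and \eqref{eqn:mono} remain valid, and on $D$,
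\begin{equation}\label{eqn:plane}
\dot U=\eps\log U_\zz,\qquad v=U_\zz .
\end{equation}
We write $B_r=\{\abs\zeta<r\}$, $D'=B_{1/\ell}$ and $L=\ell^{-1/2}$.

Let $G$ solve $dd^cG=\delta_{z_0}-\kappa$, normalized so that $G=\log\abs\zeta^2+O(\ell\abs\zeta)$ on $D'$. Put $\Gamma=G+\log(1+\abs\zeta^{-2})$ on $D'$ and $\Gamma=G$ elsewhere. Outside $D'$,
\[
\Gamma=\log\ell^{-2}-\eps\sum\beta_i\log\operatorname{dist}(\cdot,p_i)^2+O(1).
\]
We shall use the bound
\begin{equation}\label{eqn:decay}
v\le Me^{-p\Gamma}\quad\text{on }S
\end{equation}
in two situations. In the first, $\beta$ is fixed and $p=\chi$. In the second, all $\beta_i>0$ and $p=2$; the constants are then independent of $\beta$, because $\kappa$ has bounded total variation. In both situations, \eqref{eqn:decay} implies that outside $D'$ the form $\omega$ is at most $CM\ell^2$ times the area form of a fixed conical or smooth metric.

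\begin{lem}\label{lem:far}
If \eqref{eqn:decay} holds at time $\tau$, then there is a constant $c(\tau)$ such that
\begin{align*}
U&=c(\tau)+\int_{D'}\log\abs{\zeta-\xi}^2\,\omega(d\xi)+O(M\ell^{1/2})&&\text{on }B_{2L},\\
U&=c(\tau)+\tau G+O(M\ell^{1/2})&&\text{on }S\setminus B_L.
\end{align*}
\end{lem}

\begin{proof}
Let $\mathcal G$ be a Green function of $S$, equal to $\log\abs{z-z'}^2$ plus a smooth function on $D\times D$. Then
\[
U-\tau G=c(\tau)+\int_S\big(\mathcal G(\cdot,z')-\mathcal G(\cdot,z_0)\big)\,\omega(dz').
\]
For $z'=z_0+\ell\xi\in D'$, the integrand is $\log\abs{1-\xi/\zeta}^2+O(\ell\abs\xi)$ if $\abs{z-z_0}\le3/2$, and it is $O(\ell\abs\xi)$ otherwise. By \eqref{eqn:decay},
\[
\int_{D'}(1+\abs\xi)\,\omega\le CM,\qquad
\int_{D'}\big|\log\abs{1-\xi/\zeta}\big|\,\omega\le CM/\abs\zeta\quad(\abs\zeta\ge1).
\]
The part of $\omega$ outside $D'$ has mass and Green potential $O(M\ell^2)$. Since $G=\log\abs\zeta^2+O(\ell^{1/2})$ on $B_{2L}$, both formulas follow.
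\end{proof}

\subsection{Comparison with plane solutions}
A \emph{plane solution} is a solution of \eqref{eqn:plane} on $\C$ with $U=\tau\log\abs\zeta^2+O(1)$ at infinity. An admissible flow on the sphere with one cone point, of order $\chi-2$ at $\infty$, gives one: take $m=dd^c\abs\zeta^2$ and $\kappa=\delta_\infty$. Changes of frame preserve plane solutions. Our estimates apply to them with the conventions $\ell=0$, $B_{2L}=D'=\C$ and $\Gamma=\log(1+\abs\zeta^2)$.

Let $U$ be the potential of a flow on $S$ in some frame, and let $\tilde U$ be a plane solution. The difference $d=U-\tilde U$ satisfies on $B_{2L}$
\begin{equation}\label{eqn:diff}
\dot d=\eps a\,d_\zz,\qquad a=\int_0^1\frac{ds}{sv+(1-s)\tilde v}\ge\frac1{\max(v,\tilde v)} .
\end{equation}

\begin{lem}\label{lem:max}
Assume that both solutions satisfy \eqref{eqn:decay} for $\tau\in[\tau_0,T]$. Let $\rho>0$ be fixed and let $\ell$ be small.

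(1) If $\tilde v\ge c>0$ on $B_\rho\times[\tau_0,T]$, then for $\tau\in[\tau_0,T]$,
\[
\sup_{B_{2L}}\abs{d(\tau)}\le\sup_{B_{2L}}\abs{d(T)}+C\ell^{1/3}.
\]

(2) Let $\tau_0+h\le T$, and let $E$ be compact with $B_\rho\subset E\subset B_L$. If $v,\tilde v\le\eps A\abs\zeta^{-4}$ on $(B_{2L}\setminus E)\times[\tau_0,\tau_0+h]$, then
\[
\sup_{B_{2L}}\abs{d(\tau_0)}\le\sup_{E\times[\tau_0,\tau_0+h]}\abs d+\frac A{h\rho^2}\sup_{B_{2L}}\abs{d(\tau_0+h)}+C\ell^{1/3}.
\]
Here $C$ depends on $M,T,\rho$ and $c$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:far} and its proof, the oscillation of $d(\tau)$ on $L\le\abs\zeta\le2L$ is less than $\sigma\log2$, where $\sigma=C\ell^{1/2}$. Suppose a barrier equals $\sigma\log\abs\zeta$ plus a nondecreasing function of $\abs\zeta$ on this annulus. Then $\pm d$ minus the barrier cannot take its spatial maximum on $\abs\zeta=2L$. Note also that $\sigma\log L\le C\ell^{1/3}$.

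For (1), let $\psi$ be smooth, radial and subharmonic, and equal to $\log\abs\zeta$ outside $B_\rho$. At a spatial maximum of $\pm d-\sigma\psi$ we have $\pm(v-\tilde v)\le\sigma\psi_\zz$. Hence $\pm\dot d\le C\sigma$ there, and (1) follows.

For (2), call the two suprema on the right $N_0$ and $N$. The function
\[
N_0+\frac Nh\Big(\tau-\tau_0+A\big(\rho^{-2}-\abs\zeta^{-2}\big)\Big)+\sigma\log\frac{\abs\zeta}\rho
\]
is a supersolution of \eqref{eqn:diff} outside $E$. It dominates $\abs d$ on $\partial E$ and at time $\tau_0+h$, and therefore also at time $\tau_0$.
\end{proof}

\section{Stability of the teardrop}\label{sec:teardrop}

\subsection{The soliton}
The integral $\int_0^\chi(1-s)e^{-\gamma(s-1)}ds$ increases with $\gamma$ and tends to $+\infty$. It is negative at $\gamma=0$ because $\chi>2$. Let $\gamma>0$ be its zero, and put
\[
\Theta(y)=e^{\gamma y}\int_0^y(1-s)e^{-\gamma s}ds,\qquad\text{so that}\quad\Theta'=\gamma\Theta+1-y .
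\]
Then $\Theta>0$ on $(0,\chi)$, $\Theta$ vanishes at both ends, and $\Theta''=(\gamma-1)e^{\gamma y}$. It follows that $\gamma<1$ and that $\Theta$ is concave. The teardrop $\mathcal T_\chi$ is the metric $dy^2/(2\Theta)+2\Theta\,d\theta^2$ for $0\le y\le\chi$.

Define $x$ by $dx=dy/\Theta$ and $x-\log y\to0$ as $y\to0$. Then $\zeta=e^{x/2+i\theta}$ is a conformal coordinate. Let $\varphi$ be the radial function with $\varphi_x=y$ which vanishes at $\zeta=0$. We have $\varphi=\chi\log(1+\abs\zeta^2)+O(1)$ and $\varphi_\zz=\Theta e^{-x}=e^{\gamma y-\varphi}$. Therefore
\[
U^*(\zeta,\tau)=\eps\tau\Big(\varphi(\tau^{-\gamma/2}\zeta)+(1-\gamma)(1-\log\tau)-\log\eps\Big)
\]
is a plane solution. It is unchanged by the frames with $z_0=b=0$ and $\ell=\mu^{\gamma/2}$. Its images under changes of frame form a four-parameter family, which we call the \emph{teardrop solutions}.

If $d(\zeta,\tau)=\psi(\tau^{-\gamma/2}\zeta,s)$ with $s=-\log\tau$, then the linearization of \eqref{eqn:plane} at $U^*$ becomes
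\[
\psi_s=\mathcal L\psi,\qquad\mathcal L=\Theta\partial_y^2+(1-y)\partial_y+\frac1{4\Theta}\partial_\theta^2 .
\]
Here $2\mathcal L$ is the Laplacian of $\mathcal T_\chi$ with the weight $e^{-\gamma y}$, and we use its Friedrichs extension. Since $\mathcal T_\chi$ is bi-Lipschitz to a smooth sphere, the spectrum is discrete and the semigroup maps $L^2$ to $L^\infty$. By the maximum principle, every bounded solution is given by this semigroup.

\begin{lem}\label{lem:spectrum}
The eigenvalues of $-\mathcal L$ in $[0,1]$ are $0$, $\lambda_1=1-\gamma/2$ (twice) and $1$. The corresponding solutions span the tangent space at $U^*$ to the family of teardrop solutions.
\end{lem}

\begin{proof}
Let $e_1=ye^{-x/2}$. Differentiating the family with respect to the constant, the center and the scale gives the eigenfunctions $1$, $e_1e^{\pm i\theta}$ and $y-1$, with the stated eigenvalues.

Let $\psi(y)e^{in\theta}$, $n\ge0$, be an eigenfunction with eigenvalue $\lambda$. The endpoints are regular singular points of its equation, with exponents $\pm n/2$ and $\pm n/(2\chi-2)$. Since $\psi$ is bounded, $\psi=e_1^nu$ with $u$ smooth on $[0,\chi]$. Put $\vartheta=\Theta/y$. By concavity, $\vartheta\le1$ and $\vartheta'\le0$. A direct computation gives
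\[
\Theta u''+\big(1-y+n(2\vartheta-1)\big)u'-n(n-1)\frac{1-\vartheta}yu=-(\lambda-n\lambda_1)u .
\]
The coefficient of $u'$ is positive at $0$ and negative at $\chi$. So the left side is nonpositive at a positive maximum of $u$, even if the maximum is at an endpoint. Hence $\lambda\ge n\lambda_1$, which exceeds $1$ for $n\ge2$.

If $n\le1$ and $u$ is not constant, then $P=u'$ satisfies
\[
\Theta P''+\big(\Theta'+1-y+n(2\vartheta-1)\big)P'+2n\vartheta'P=-(\lambda-n\lambda_1-1)P .
\]
The same argument gives $\lambda\ge n\lambda_1+1$. For each $n$ the eigenvalues are simple, so the lemma follows.
\end{proof}

We denote the next eigenvalue by $\lambda_*>1$. The following criterion is used for both theorems.

\begin{lem}\label{lem:crit}
Suppose there are frames with $\mu_{j+1}=\mu_j/T$ for a fixed $T>1$, with $\ell_j\to0$, and with centers converging to $q$. Assume that \eqref{eqn:decay} holds in them for $\tau\in[\frac12,T]$, with $M$ fixed. Assume also that every subsequence of the potentials has a further subsequence converging locally uniformly on $\C\times[\frac12,T]$ to a teardrop solution. Then the flow collapses to the teardrop at $q$.
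\end{lem}

\begin{proof}
By semiconcavity in $\tau$, the functions $w=\dot U/\eps$ converge locally uniformly on $\C\times(\frac12,T)$ along such a subsequence. By parabolic regularity they converge smoothly. The limit metrics, scaled to area $2\pi\chi$, are $\mathcal T_\chi$ minus its cone point. By \eqref{eqn:decay}, the area and the intrinsic diameter of $S\setminus B_r$ are at most $C(r^{-1}+\ell_j)$. Finally, the intervals $[\frac34,\frac34T]$ in these frames cover all large times.
\end{proof}

\subsection{Proof of Theorem \ref{thm:open}}
Here $\beta$ is fixed, $p=\chi$, and we choose $D\subset W$. We say that a flow is \emph{$\delta$-close} in a frame if $\ell<\delta^4$, $\mu\le1/(4T)$, and
\begin{equation}\label{eqn:close}
\sup_{B_{2L}\times[T,2T]}\abs{U-U^*}<\delta,\qquad
\sup_{\tau\in[T,2T]}\operatorname*{osc}_{S\setminus B_L}(U-\tau G)<1 .
\end{equation}

\begin{prop}\label{prop:step}
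There are $T$ and $\delta_*>0$ with the following property. If $\delta\le\delta_*$ and a flow is $\delta$-close in a frame with $\abs{z_0}\le1/2$, then it is $\delta/2$-close in a frame with $\mu'=\mu/T$, $\ell'\le\ell/16$ and $\abs{z_0'-z_0}\le\ell$.
\end{prop}

\begin{proof}
Let $T$ be large. Constants $C$ are independent of $T$, and constants $C_T$ may depend on it. It suffices to prove the conclusion along a subsequence of any sequence of examples with $\delta\to0$.

By \eqref{eqn:close}, $\abs{U-\tau\Gamma}\le C_T$ on $S$ for $\tau=T,2T$. Then \eqref{eqn:mono} gives \eqref{eqn:decay} for $\tau\le T$, with $M=C_T$. Lemma \ref{lem:max}(1) yields
\begin{equation}\label{eqn:2delta}
\abs{U-U^*}\le2\delta\quad\text{on }B_{2L}\times[\tfrac14,T].
\end{equation}
The teardrop has bounded curvature, so $\partial_\tau^2(U-U^*)\le C$. Hence $\abs{w-w^*}\le C\sqrt\delta$ for $\tau\in[\frac12,\frac T2]$. By \eqref{eqn:diff} and interior estimates, a subsequence of $(U-U^*)/\delta$ converges locally uniformly on $\C\times(\frac12,\frac T2)$ to a solution of the linearized equation which is bounded by $2$.

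Expand this solution in eigenfunctions, starting at $\tau=T/4$. By Lemma \ref{lem:spectrum}, on $\C\times[1,3]$ it is within $CT^{-\lambda_*}$ of a tangent vector to the teardrop family. So there are teardrop solutions $\tilde U$, with parameters $C_T\delta$-close to those of $U^*$, such that for each fixed $\rho$,
\[
\sup_{B_\rho\times[1,3]}|U-\tilde U|\le\big(CT^{-\lambda_*}+o(1)\big)\delta,\qquad
\sup_{B_{2L}\times[1,3]}|U-\tilde U|\le C_T\delta .
\]
Apply Lemma \ref{lem:max}(2) with $E=\bar B_\rho$, $h=1$ and $A=C_T$, where $\rho$ is large depending on $T$. We get $|U-\tilde U|\le CT^{-\lambda_*}\delta$ on $B_{2L}\times[1,2]$.

Now pass to the frame with $\mu'=\mu/T$ in which $\tilde U$ becomes $U^*$. Then $\ell'=(1+o(1))T^{-\gamma/2}\ell$, the center moves by $o(\ell)$, and differences of potentials are multiplied by $T$. Fix $T$ so that $CT^{1-\lambda_*}<1/2$ and $T^{-\gamma/2}<1/20$. The new ball $B_{2L'}$ lies in the old $B_{2L}$, so the first condition in \eqref{eqn:close} holds with $\delta/2$. The second follows from Lemma \ref{lem:far} in the new frame.
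\end{proof}

Suppose a flow is $\delta_*$-close in a frame centered at $0$. Iterating the proposition and using \eqref{eqn:2delta} and Lemma \ref{lem:crit}, we see that it collapses to the teardrop at a point of $D$. Being $\delta_*$-close is an open condition on the initial metric, since the distance between potentials does not increase. It remains to find one such flow.

Take a frame with $z_0=0$ and $\mu=1/(4T)$, so that the initial time is $\tau=4T$. As a function of $x=\log\abs\zeta^2$, $w^*(4T)$ is concave, and its slope tends exponentially to $-\chi$. Approximate it uniformly by a smooth concave function $F$ which agrees with it for $x\le X$ and has slope $-\chi$ for $x\ge X+1$, with $X$ large. Put $w=F(G)$ on $D'$, and extend it to $S$ as $-\chi G+\text{const}$. Add a constant to make the mass $4T$.

This metric belongs to $(S,\beta)$, has $K\ge0$, and is flat outside $D'$. So it is admissible, and by \eqref{eqn:mono} its flow satisfies \eqref{eqn:decay} with $M=C_T$. By Lemma \ref{lem:far} we can choose $b$ so that $\sup_{B_{2L}}\abs{U-U^*}$ at time $4T$ is as small as we wish, by taking $X$ large and then $\ell$ small. Lemmas \ref{lem:max}(1) and \ref{lem:far} show that the flow is $\delta_*$-close. This proves Theorem \ref{thm:open}. \qed

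\section{Estimates for large Euler number}\label{sec:large}

From now on all $\beta_i>0$, $p=2$ and $K_{g_0}\ge-\Lambda$. We put $\alpha=1/2$ and write $\norm\cdot_\Omega$ for the $C^{2,\alpha}(\Omega)$ norm.

For $k\in\C$ with $\abs k<1$, let $Q_k=\abs\zeta^2+\operatorname{Re}(k\zeta^2)$. After a rotation we may assume $k\ge0$, and we write $\zeta=\zeta_1+i\zeta_2$. Let $E(\tau)=E_k(\tau)$ be the closed solid ellipse with semiaxes $(\tau\frac{1-k}{1+k})^{1/2}$ and $(\tau\frac{1+k}{1-k})^{1/2}$. Let $P_k(\tau)$ be the logarithmic potential of $1_{E(\tau)}dd^c\abs\zeta^2$, normalized to vanish at $0$. The classical formula for the attraction of an ellipse is
\begin{equation}\label{eqn:ellipse}
\frac{\partial P_k(\tau)}{\partial\zeta_i}=\frac{4\tau\zeta_i}{a_i(a_1+a_2)},
\end{equation}
where $a_1,a_2$ are the semiaxes of the smallest confocal ellipse containing $E(\tau)$ and $\zeta$. In particular, $P_k(\tau)=Q_k$ on $E(\tau)$ and $P_k(\tau)<Q_k$ outside.

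Fix $k_1<1$ and consider $\abs k\le k_1$. Choose $\rho\le1$ with $B_{2\rho}\subset E_k(\frac12)$. Choose $R\ge2$ with $E_k(5)\subset B_R$ and
\begin{equation}\label{eqn:R}
(1-k_1)(r/2-1)^2-2\ge8\log(1+r^2)+8\qquad\text{for }r\ge R .
\end{equation}
Constants $c,C$ may depend on $k_1,R,\Lambda$ and $(S,D,m)$, but not on $\beta$ or $T$. For $T\ge16$, consider the following conditions in a frame with $\mu T\le1$:
\begin{align}
&\norm{U(T)-Q_k}_{B_R}\le\eta,\qquad\ell\le\eta,\qquad\eps\le\eta e^{-T^2};\tag{A1}\\
&U(T)\ge8\Gamma\quad\text{on }S\setminus B_R;\tag{A2}\\
&v(T)\le T^3e^{-2\Gamma}\quad\text{on }S.\tag{A3}
\end{align}
In the next two lemmas, $o(1)$ tends to zero with $\eta$, uniformly in $T$, $k$, $\tau$ and the flow.

\begin{lem}\label{lem:hs}
Assume (A1) and (A2), and fix $h\in(0,\frac12]$.

(a) For $\tau\in[\frac12,4]$, we have $U(\tau)=P_k(\tau)+o(1)$ on $B_{2L}$, and $U-\tau G$ has oscillation $o(1)$ on $S\setminus B_L$.

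(b) For $\tau\in[\frac12,4]$, we have $v(\tau)\le Ce^{-2\Gamma}$ on $S$, and $v(\tau)\le o(1)\,\eps e^{-2\Gamma}$ outside $E(\tau+h)$.

(c) For $\tau\in[1,4]$, the function $w$ has parabolic $C^{\alpha,\alpha/2}$ norm $o(1)$ on $E(\tau-h)\times[\tau,T]$, when the time $\tau'$ is measured by $s=\eps(T-\tau')$.
\end{lem}

\begin{proof}
By \eqref{eqn:mono}, $w\le C$ on $B_R$ for all $\tau\le T$. Hence
\begin{equation}\label{eqn:upper}
U(\tau)\le U(T)+C\eps T\quad\text{on }B_R .
\end{equation}
Also by \eqref{eqn:mono}, wherever $U(\tau)\le U(T)$,
\begin{equation}\label{eqn:penalty}
v(\tau)\le C\exp\Big(-\frac{U(T)-U(\tau)}{\eps T}\Big).
\end{equation}
Let $\tau\le4$. The function $U-\tau G$ is subharmonic on $S\setminus B_1$, including at the cone points, and it is at most $3$ on $\partial B_1$. So it is at most $3$ on $S\setminus B_1$. Outside $B_R$ we have $\Gamma\ge1$, and (A2) gives $U(T)-U(\tau)\ge\Gamma$. Thus $v\le Ce^{-\Gamma/(\eps T)}$ there. This proves the first part of (b), and the second part outside $B_R$.

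For (a), take a sequence with $\eta\to0$ along which $k$ and $\tau$ converge and $\omega(\tau)$ converges weakly. The limit measure has mass $\tau$ and bounded density, and it is supported in $\bar B_R$. The constants $c(\tau)$ of Lemma \ref{lem:far} are bounded above by \eqref{eqn:upper}. They are bounded below, since otherwise \eqref{eqn:penalty} would force the mass to vanish. So, along a subsequence, $\sup_{B_{2L}}\abs{U-U_\infty}\to0$, where $U_\infty$ is the potential of the limit measure plus a constant.

By \eqref{eqn:upper}, $U_\infty\le Q_k=P_k$ on $E(\tau)$. By \eqref{eqn:penalty}, $U_\infty=Q_k\ge P_k$ on the support of the limit measure. The function $U_\infty-P_k$ is bounded, subharmonic off the first set and superharmonic off the second. Hence it vanishes. With Lemma \ref{lem:far}, this proves (a). The rest of (b) follows from (a) and \eqref{eqn:penalty}.

For (c) we use the nondegeneracy argument from the obstacle problem \cite{Caf}. Let $\tau_1=\tau-h/4$ and $Z=U(T)-U(\tau_1)$. By \eqref{eqn:penalty} there is $C_1$ such that $Z_\zz\ge1/2$ at the points of $B_R$ where $Z>C_1\eps T$. Suppose $\zeta_0\in E(\tau-h/2)$ is such a point. The disc of radius $r=ch$ about $\zeta_0$ lies in $E(\tau_1)$. Apply the maximum principle to $Z-\frac12\abs{\zeta-\zeta_0}^2$ on the part of this disc where $Z>C_1\eps T$. It gives a point of the boundary circle with $Z\ge r^2/2$, which contradicts (a).

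Thus $Z\le C_1\eps T$ on $E(\tau-h/2)$. With \eqref{eqn:upper}, we get $\int_{\tau_1}^\tau w\ge-CT$ there. By \eqref{eqn:mono},
\[
-CT/h\le w\le C\quad\text{on }E(\tau-h/2)\times[\tau,T].
\]
Now $w_s=e^{-w}w_\zz$, the initial value has $C^\alpha$ norm $O(\eta)$, and $s\le\eps T$. Since $\eps\le\eta e^{-T^2}$, we have $\eps Te^{C_hT}=o(1)$ for any constant $C_h$. Comparison with
\[
\pm\Big(C\eta+C_hT\big(\abs{\zeta-\zeta_0}^2+e^{CT/h}s\big)\Big)
\]
on discs of radius $ch$ shows that $w=o(1)$ on $E(\tau-3h/4)\times[\tau,T]$. There the equation is uniformly parabolic with absolute constants. The local H\"older estimate up to the initial time \cite{Lie} gives (c).
\end{proof}

\begin{lem}\label{lem:schauder}
Assume (A1) and (A2). Let $\tilde U$ be either the static solution $Q_k$ or a plane solution with $K\ge0$ satisfying (A1) and (A2). Put $d=U-\tilde U$. Fix $h\in(0,\frac12]$ and $\tau\in[1,4]$, and let $N$ bound $\abs d$ on $E(\tau-h/2)\times[\tau,T]$. Then for $\tau'\in[\tau,T]$,
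\begin{equation}\label{eqn:frozen}
\norm{d(\tau')-d(T)}_{C^2(E(\tau-h))}\le o(1)\big(\norm{d(T)}_{B_R}+N\big).
\end{equation}
Taking $\tau=1$ and $h=\frac12$, we also have
\begin{equation}\label{eqn:holder}
\norm{d(1)}_{B_\rho}\le C\norm{d(T)}_{B_R}+o(1)N .
\end{equation}
In particular, $\norm{U(1)-Q_k}_{B_\rho}\le C\eta$.
\end{lem}

\begin{proof}
We have $d_s=a\,d_\zz$, and $a-1=o(1)$ in $C^{\alpha,\alpha/2}$ by Lemma \ref{lem:hs}(c). The local Schauder estimate up to the initial time bounds the $C^{2+\alpha,1+\alpha/2}$ norm of $d$ over $E(\tau-h)$ by $C_h(\norm{d(T)}_{B_R}+N)$. The $s$-interval has length at most $\eps T=o(1)$, so \eqref{eqn:frozen} follows.

In particular, $\abs d\le C\norm{d(T)}_{B_R}+o(1)N$ on $B_{2\rho}\times[1,T]$. A second application of the Schauder estimate, on $B_\rho\subset B_{2\rho}$, gives \eqref{eqn:holder}. If $\tilde U=Q_k$, we can take $N=\eta+\eps T\le2\eta$.
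\end{proof}

The next lemma allows us to repeat these estimates. Given $T$, consider a new frame with $\mu'=\mu/T$ in which
\begin{equation}\label{eqn:newframe}
\zeta'=\lambda(\sqrt T\zeta-\xi),\quad U'(T)=TU(1)-b',\qquad
\tfrac12\le\lambda\le2,\quad\abs\xi,\abs{b'}\le1 .
\end{equation}

\begin{lem}\label{lem:reframe}
Let $T$ be large. Suppose that Lemma \ref{lem:hs}(a) and the bound $v\le Ce^{-2\Gamma}$ hold at $\tau=1$, with $\ell$ and the errors small depending on $T$. Then (A2) and (A3) hold in the frame \eqref{eqn:newframe}.
\end{lem}

\begin{proof}
We have $\Gamma'\le\Gamma+\log T+C$ and $v'(T)=\lambda^{-2}v(1)$, which gives (A3). On the old ball $B_\rho$ we have $U'(T)\ge TQ_k(\zeta)-2$, so (A2) follows there from \eqref{eqn:R}. Outside this ball, (a) and \eqref{eqn:ellipse} give $U(1)\ge c(1+\Gamma)$. For large $T$ this implies $U'(T)\ge8\Gamma'$.
\end{proof}

\section{Symmetric solutions in the plane}\label{sec:sym}

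Fix $k_2<1$, and let $\abs k\le k_2$. Let $H_k$ be the Green function of the exterior of $E_k(1)$, with $H_k=\log\abs\zeta^2+O(1)$ at infinity, extended by zero. Fix a smooth convex function $\phi$ which vanishes exactly on $(-\infty,0]$ and has $\phi'=1$ on $[1,\infty)$. Put
\[
v(1)=c_\eps\exp\big(-\chi\,\phi(H_k)\big),
\]
where $c_\eps\le1$ makes the mass one. This defines a metric on the sphere with a cone point of order $\chi-2$ at $\infty$. It has $K\ge0$ and is flat near $\infty$, so it is admissible. Let $U^k$ be the resulting plane solution, with $U^k(0,1)=0$.

We have $v(1)\le Ce^{-2\Gamma}$. As $\eps\to0$, $c_\eps\to1$ and $U^k(1)\to P_k(1)$ uniformly on $\C$. The sublevel sets of $H_k$ are confocal ellipses, so $v(1)$ is a superposition of their indicator functions. In particular, $U^k(1)$ is a quadratic form on $E_k(1)$.

\begin{lem}\label{lem:three}
Let $U=U^k$ with $k\ge0$ and $\eps$ small, and denote derivatives in $\zeta_1,\zeta_2$ by subscripts. There is $C_0=C_0(k_2)$ such that in the first quadrant, for all $\tau\in(0,1]$,
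\begin{equation}\label{eqn:three}
w_1\le0,\quad w_2\le0,\qquad U_{12}\le0,\qquad
\abs{\zeta_2U_1-\zeta_1U_2}\le C_0U_1U_2 .
\end{equation}
\end{lem}

\begin{proof}
We begin with $\tau=1$, where the first two inequalities are clear. Write $U=\int P^\sigma\,\pi(d\sigma)$, where $P^\sigma$ is the potential of the confocal ellipse of mass $\sigma\ge1$. Here $\int\pi=c_\eps\ge1/2$ and $\int\sigma\,\pi=1$. By \eqref{eqn:ellipse}, $P^\sigma_{12}\le0$ and
\[
\zeta_2P^\sigma_1-\zeta_1P^\sigma_2=\frac{k}{(1-k^2)\sigma}P^\sigma_1P^\sigma_2,\qquad
\frac{c\,\zeta_i}{1+\abs\zeta^2}\le P^\sigma_i\le\frac{C\sigma\zeta_i}{1+\abs\zeta^2},
\]
where $c,C$ depend only on $k_2$. Integration in $\sigma$ gives \eqref{eqn:three} at $\tau=1$.

Let $\mathcal D=-\partial_\tau-\eps v^{-1}\partial_\zeta\partial_{\bar\zeta}$. Differentiating \eqref{eqn:plane}, we find $\mathcal DU_i=0$, $\mathcal D(\zeta_2U_1-\zeta_1U_2)=0$, and
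\[
\mathcal Dw_i=-\dot w\,w_i,\qquad
\mathcal DU_{12}=-\eps w_1w_2,\qquad
\mathcal D(U_1U_2)=-2\eps U_{12}.
\]
On compact time intervals $\dot w$ is bounded. Moreover $w_i$, $U_i$, $U_{12}$ and $\zeta_2U_1-\zeta_1U_2$ tend to zero uniformly at infinity. This follows from the scale invariant H\"older bounds at the cone point, from $U=\tau\log\abs\zeta^2+c(\tau)+O(1/\abs\zeta)$, and from elliptic estimates on dyadic annuli.

The solution is even in each variable. The maximum principle on the half-plane $\zeta_i>0$ gives $w_i\le0$. Then $U_{12}$ is a subsolution in the quadrant which vanishes on the axes, so $U_{12}\le0$. Finally, $C_0U_1U_2\pm(\zeta_2U_1-\zeta_1U_2)$ are supersolutions which vanish on the axes, so they stay nonnegative.
\end{proof}

Write the quadratic part of $U^k(\tau)$ at the origin as $v(0,\tau)Q_{k(\tau)}$. The last inequality in \eqref{eqn:three} gives
\[
\abs{k(\tau)}\le C_0\,v(0,\tau)\big(1-\abs{k(\tau)}^2\big).
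\]
Since $K\ge0$, we have $v(0,\tau)\le1$. Hence there is $k_1\in[k_2,1)$, depending only on $k_2$, such that $\abs{k(\tau)}\le k_1$ for all $\tau$. We use this $k_1$ in Section \ref{sec:large}.

For $j\ge0$, the \emph{$j$-th canonical frame} of $U^k$ is centered at $0$, has $\mu=T^{-j-1}$, and is normalized by $U(0,T)=0$ and $v(0,T)=1$. In it, the $2$-jet of $U(T)$ at $0$ is $Q_{k^j}$, where $k^j=k(T^{-j})$.

\begin{prop}\label{prop:model}
Let $T$ be large, then $\eta$ small, and then $\eps$ small. In every canonical frame, $U^k$ satisfies (A1)--(A3), with $k^j$ and $\eta/2$ in place of $k$ and $\eta$. As $j\to\infty$, every subsequence of these rescaled solutions has a further subsequence converging smoothly on compact subsets of $\C\times(0,\infty)$ to a teardrop solution.
\end{prop}

\begin{proof}
For $j=0$, $U(T)=Q_{k^0}$ on $B_R$, and Lemma \ref{lem:reframe} gives (A2) and (A3). Assume the claim for $j$. The next frame has the form \eqref{eqn:newframe}, with $\xi=0$, $\lambda^2=v(0,1)=1+O(\eta)$ and $b'=O(T\eta)$. So Lemma \ref{lem:reframe} applies again. By Lemma \ref{lem:schauder}, $[D^2U(1)]_{\alpha,B_\rho}\le C\eta$. After rescaling, the second order Taylor remainder of $U'(T)$ has $C^{2,\alpha}(B_R)$ norm at most $CT^{-\alpha/2}\eta\le\eta/2$. This completes the induction.

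Now fix $\eps$ and $T$, and let constants depend on them. By Lemma \ref{lem:hs}(a), for each integer $i$ the function $U-\tau\Gamma$ is bounded at $\tau=T^i$, uniformly for large $j$. It is concave in $\tau$. So both $U-\tau\Gamma$ and $w+\chi\Gamma$ are bounded on compact intervals of $\tau$, and a subsequence converges smoothly on $\C\times(0,\infty)$. The limit has $K\ge0$. At each time it satisfies
\begin{equation}\label{eqn:twosided}
C^{-1}\le\tau^{-1}(1+\abs\zeta^2)^\chi\,v\le C
\end{equation}
after a suitable dilation of the coordinate, with $C$ independent of the time.

Let $v_j$ be the value of $v(0,T^{-j})$ before rescaling. It is nonincreasing in $j$. If it had a positive limit, then the limit solution would have $K=0$ at the origin. The strong maximum principle would give $K\equiv0$. Then $w$ would be harmonic on $\C$, contrary to \eqref{eqn:twosided}. Hence $v_j\to0$.

In the $j$-th frame, the last inequality of \eqref{eqn:three} holds with $C_0v_j$ in place of $C_0$. So the limit is radial. By Lemma \ref{lem:radial} in the Appendix, it is a teardrop solution.
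\end{proof}

\section{Convergence for large Euler number}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $D$ centered at $q$ and inside the ball of hypothesis (1). We can choose $D$ and $m$ with bounds depending only on $(S,g_S,\Lambda)$. Normalize $V(q)=0$. By (1), $V$ is bounded in $C^{2,\alpha}$ on $\abs z\le2$. By (2), its Taylor polynomial at $q$ is $\bar v\,Q_k(z)$, where $C^{-1}\le\bar v\le C$ and $\abs k\le k_0<1$.

Put $k_2=(1+k_0)/2$. This determines $k_1$ and $\rho$. We choose the remaining constants in the order $R$, $T$, $\eta$, $\delta_0$, $\eta_1$, $T_1$, $\chi_0$.

\smallskip
\noindent{\bf Step 1. The first time interval.}
By \eqref{eqn:V}, the definition of $\kappa$ and the bound $f\le\Lambda$, the initial potential can be normalized so that
\[
U(1)=(1-\eps\chi(S))V+O(\eps).
\]
The error is uniform on $S$, and it is $O(\eps)$ in $C^{2,\alpha}$ on $\abs z\le2$. Take the frame centered at $q$ with $\mu=1/T_1$ and $\ell^2=1/(T_1\bar v)$, in which $U(T_1)$ is $T_1$ times this potential. Then
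\[
\norm{U(T_1)-Q_k}_{B_R}\le C(T_1^{-\alpha/2}+\eps T_1).
\]
On $D'\setminus B_R$, (2) gives $U(T_1)\ge c\abs\zeta^2-1\ge8\Gamma$, if $R$ was chosen large. Outside $D'$, the initial potential is at least $c>0$ and differs from $G+\log\ell^2$ by a bounded function. So $U(T_1)\ge8\Gamma$ there too, if $T_1$ is large.

Thus, for any $\eta_1>0$, conditions (A1) and (A2) hold with $\eta_1$ and $T_1$, provided $T_1$ and then $\chi_0$ are large. By Lemmas \ref{lem:hs} and \ref{lem:schauder}, as $\eta_1\to0$,
\begin{equation}\label{eqn:start}
\sup_{B_{2L}}\abs{U(1)-P_k(1)}\to0,\qquad\norm{U(1)-Q_k}_{B_\rho}\to0,\qquad v(1)\le Ce^{-2\Gamma}.
\end{equation}

\smallskip
\noindent{\bf Step 2. The parameters.}
Let $\mathbf p=(b',\xi,\lambda,\tilde k)\in\mathbb R^6$ be close to $\mathbf p_0=(0,0,1,k)$. We compare $U$, in the frame \eqref{eqn:newframe}, with $\tilde U=U^{\tilde k}$ in its $0$-th canonical frame. We then apply to both solutions the changes of frame which lead to the $j$-th canonical frame of $\tilde U$. Call the resulting frame on $S$ frame $j$, and let $\ell_j$ be its length. These frames all have the same center.

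Let $d_j=U-\tilde U$ in frame $j$, and let $J_j(\mathbf p)\in\mathbb R^6$ be the $2$-jet of $d_j(T)$ at $0$. Each $J_j$ is continuous. Indeed, $U^{\tilde k}$ depends continuously on $\tilde k$ in the uniform norm by the maximum principle, and Proposition \ref{prop:model} provides $C^{2,\alpha}$ bounds near the origin.

Put $\delta_j=4^{-j}\delta_0$. Let $(\mathrm I_j)$ be the statement that $U$ satisfies (A2) and (A3) in frame $j$, and that
\[
\ell_j\le\delta_j^4,\qquad[D^2d_j(T)]_{\alpha,B_R}\le\delta_j,\qquad\sup_{B_{2L}}\abs{d_j(T)}\le T^2\delta_j .
\]

By \eqref{eqn:start}, as $\eta_1\to0$ the map $J_0$ converges uniformly to the $2$-jet of
\[
\zeta\mapsto Q_k(\xi+\zeta/\lambda)-b'-Q_{\tilde k}(\zeta).
\]
This jet vanishes at $\mathbf p_0$, and its differential in $\mathbf p$ there is invertible, with bounded inverse. Let $\mathcal B$ be the ball $\abs{\mathbf p-\mathbf p_0}\le C_2\delta_0$, with $C_2$ large and independent of $T$. For small $\delta_0$ and then small $\eta_1$, we have $\abs{J_0}>\delta_0$ on $\partial\mathcal B$ and $\deg(J_0,\mathcal B,0)=\pm1$.

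Also, $(\mathrm I_0)$ holds on $\mathcal B$. Conditions (A2) and (A3) follow from Lemma \ref{lem:reframe}, and the first two bounds hold when $\eta_1$ is small. For the last bound, $d_0(T)$ is uniformly as close as we wish to a difference of two potentials of uniform ellipses of mass $T$. By the maximum principle, this difference is bounded by the difference of the two quadratic polynomials on the ellipses. That is at most $CT\delta_0\le T^2\delta_0/2$.

\smallskip
\noindent{\bf Step 3. Iteration.}
Let $\mathcal A$ multiply the parts of a $2$-jet of order $0,1,2$ by $T,\sqrt T,1$ respectively. We claim that
\begin{equation}\label{eqn:claim}
(\mathrm I_j)\text{ and }\abs{J_j}\le\delta_j\quad\Longrightarrow\quad
(\mathrm I_{j+1})\text{ and }\abs{J_{j+1}-\mathcal AJ_j}\le\delta_j/2 .
\end{equation}
In this step $d=d_j$, and $o(1)$ tends to zero with $\eta$ for fixed $T$.

The hypotheses give $\norm{d(T)}_{B_R}\le C\delta_j$. We choose $\delta_0$ with $C\delta_0\le\eta/2$. Then $U$ and $\tilde U$ both satisfy (A1)--(A3), with the same quadratic form. By (A3) and \eqref{eqn:mono}, both satisfy \eqref{eqn:decay} for $\tau\le T$. Since $\ell_j^{1/3}=o(1)\delta_j$, Lemmas \ref{lem:max}(1) and \ref{lem:hs}(c) show that
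\begin{equation}\label{eqn:N}
\abs d\le N:=2T^2\delta_j\quad\text{on }B_{2L}\times[1,T].
\end{equation}

We next show that at time $1$ the factor $T^2$ disappears. Let $h=T^{-2}$. By \eqref{eqn:frozen}, $\abs d\le C\delta_j$ on $E(1-h)\times[1,2]$ and on $E(\frac32)\times\{2\}$. Let $H$ be the Green function of the exterior of $E(1-h)$, and let $H_0\ge c$ be its infimum outside $E(\frac32)$. A static harmonic function solves \eqref{eqn:diff}. So the maximum principle on $\{0<H<H_0\}\times[1,2]$ gives
\[
\abs d\le C\delta_j+NH/H_0 .
\]
Since $H\le Ch$ on $E(1+2h)$, we get $\abs d\le C\delta_j$ on $E(1+2h)\times[1,2]$. By Lemma \ref{lem:hs}(b), we can apply Lemma \ref{lem:max}(2) with $\tau_0=1$, $E=E(1+2h)$ and $A=o(1)$. Together with Lemma \ref{lem:schauder}, this gives
\[
\sup_{B_{2L}}\abs{d(1)}\le C\delta_j,\qquad
\norm{d(1)}_{B_\rho}\le C\delta_j,\qquad
\norm{d(1)-d(T)}_{C^2(B_\rho)}\le o(1)\delta_j,
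\]
with $C$ independent of $T$.

Finally,
\[
d_{j+1}(\zeta,T)=T\,d\big(\zeta/(\lambda_j\sqrt T),1\big),\qquad
\lambda_j^2=\tilde v(0,1)=1+o(1),
\]
and $\ell_{j+1}\le2T^{-1/2}\ell_j$. So the new H\"older seminorm is at most $CT^{-\alpha/2}\delta_j$, the new supremum is at most $CT\delta_j$, and $J_{j+1}=\mathcal AJ_j+o(1)\delta_j$. Conditions (A2) and (A3) follow from Lemma \ref{lem:reframe}. Taking $T$ large and then $\eta$ small proves \eqref{eqn:claim}.

\smallskip
\noindent{\bf Step 4. Choice of the parameters.}
Define open sets by
\[
\Omega_0=\{\mathbf p\in\mathcal B:\abs{J_0}<\delta_0\},\qquad
\Omega_{j+1}=\{\mathbf p\in\Omega_j:\abs{J_{j+1}}<\delta_{j+1}\}.
\]
We show by induction that $(\mathrm I_j)$ holds on $\bar\Omega_j$, that $\abs{J_j}=\delta_j$ on $\partial\Omega_j$, and that $\deg(J_j,\Omega_j,0)\ne0$. For $j=0$ this is Step 2.

Assume it for $j$. On $\partial\Omega_j$ we have $\abs{\mathcal AJ_j}\ge\delta_j$. By \eqref{eqn:claim}, every convex combination of $\mathcal AJ_j$ and $J_{j+1}$ has norm at least $\delta_j/2>\delta_{j+1}$ there. Hence $\bar\Omega_{j+1}\subset\Omega_j$. Homotopy invariance and excision give $\deg(J_{j+1},\Omega_{j+1},0)\ne0$, which completes the induction.

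So the sets $\bar\Omega_j$ are nonempty, compact and nested. Choose $\mathbf p$ in their intersection. Then \eqref{eqn:N} holds for every $j$, and $U-\tilde U\to0$ locally uniformly on $\C\times(0,\infty)$ in the frames $j\to\infty$. By Proposition \ref{prop:model}, (A3) and Lemma \ref{lem:crit}, the flow collapses to the teardrop at the common center $q'$ of these frames. We have $\operatorname{dist}(q,q')\le CT_1^{-1/2}$, and $T_1$ may be taken arbitrarily large as $\chi\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
The function $V_*$ associated with $f_*$ by \eqref{eqn:V} does not depend on $N$, and it tends to $+\infty$ at the cone points. Having a unique and nondegenerate minimum is an open condition on $f_*$. It is also dense. Indeed, if $q$ is a minimum point, add to $V_*$ a small multiple of a smooth function which vanishes only at $q$ and has a nondegenerate minimum there.

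Let $f_*$ satisfy this condition. Then $V_N-V_*\to0$ uniformly on $S$, and in $C^2$ near $q$. So for large $N$, hypotheses (1) and (2) hold at the minimum point of $V_N$, with $\Lambda$ independent of $N$. Theorem \ref{thm:main} applies.

To construct $g_N$, start from the metric $f_*g_S$ and take $r_N\to0$. Cut off the first order Taylor remainder of its logarithmic conformal factor at each $p_i$, so that the metric becomes flat on $\abs z\le2r_N$. The curvature stays bounded. Then multiply the metric by $\exp\big(-N\beta_i\,\phi(\log(r_N^2/\abs z^2))\big)$, with $\phi$ as in Section \ref{sec:sym}. This factor is at most one, and it creates the cone point. The new metric has nonnegative curvature on $\abs z\le2r_N$ and is flat near $p_i$. Finally, rescale it to the required area.
\end{proof}

\appendix
\section{}

We prove the rigidity statement used in Proposition \ref{prop:model}. The functional in the proof is the modified K-energy of Tian and Zhu \cite{TZ}, written in the momentum coordinate.

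\begin{lem}\label{lem:radial}
Let $U$ be a radial plane solution on $\C\times(0,\infty)$ with $K\ge0$. Suppose that at each time it satisfies \eqref{eqn:twosided} after a dilation, with a fixed constant. Then $U$ is a teardrop solution.
\end{lem}

\begin{proof}
Let $x=\log\abs\zeta^2$, $s=-\log\tau$ and $y=\chi U_x/\tau\in(0,\chi)$. Regard $x$ and $\Xi=y_x=\chi e^xv/\tau$ as functions of $(y,s)$. By \eqref{eqn:twosided}, $\Xi$ is uniformly comparable to $y(\chi-y)$. So $r=\Theta/\Xi=\Theta x_y$ lies between two positive constants.

At fixed $x$, equation \eqref{eqn:plane} gives $y_s=y+w_x=y+\Xi_y-1$. Put $F=x_s+\gamma$. Then $r_s=\Theta F_y$ and
\[
\Xi F=\gamma\Xi-y-w_x,\qquad
\big((\Theta-\Xi)e^{-\gamma y}\big)_y=\Xi Fe^{-\gamma y}.
\]
Since $K\ge0$, $w$ is concave in $x$, and by \eqref{eqn:twosided} its limiting slopes are $0$ and $-\chi$. Hence $\Xi F$ is bounded and tends to zero at both ends of $(0,\chi)$.

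Consider the bounded nonnegative function
\[
\mathcal M(s)=\int_0^\chi(r-1-\log r)e^{-\gamma y}dy .
\]
The $s$-derivative of the integrand is $(\Theta-\Xi)e^{-\gamma y}F_y$. Integrate by parts on $[h,\chi-h]\times[s_1,s_2]$. The boundary terms are integrals of $(r-1)\Xi Fe^{-\gamma y}$, and they vanish as $h\to0$ by dominated convergence. Thus
\[
\mathcal M(s_1)-\mathcal M(s_2)=\int_{s_1}^{s_2}\!\!\int_0^\chi\Xi F^2e^{-\gamma y}\,dy\,ds .
\]
Since $\mathcal M$ and $\Xi$ are bounded, there are $s_i\to-\infty$ at which $\Xi F\to0$ in $L^2(0,\chi)$. At these times $\Xi\to\Theta$ uniformly, so $\mathcal M(s_i)\to0$. As $\mathcal M$ is nonincreasing, it vanishes identically. Therefore $\Xi=\Theta$ and $x_s=-\gamma$, which characterizes the radial teardrop solutions.
\end{proof}

\end{document}
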